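\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setenumerate[1]{label=\textup{(\alph*)}}
\newcommand\Z{{\mathbb Z}}
\newcommand\N{{\mathbb N}}
\newcommand\Q{{\mathbb Q}}
\newcommand\LL{{\mathbb L}}
\newcommand\m{\mathfrak m}
\newcommand\fa{\mathfrak a}
\newcommand\fc{\mathfrak c}
\newcommand\tl{\widetilde}
\newcommand\Hh{\widehat H}
\newcommand\Zh{\widehat Z}
\newcommand\Ph{\widehat\Phi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
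\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\coker}{coker}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Flag zeta functions in finite Cohen--Macaulay type]{Flag Quot and Coh zeta functions in finite Cohen--Macaulay type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Jiang computed the Hecke transition matrices and the flag Quot and Coh zeta functions of the cusp $k[\![T^2,T^3]\!]$. We compute them, in every rank and for any number of steps, for all reduced curve germs of finite Cohen--Macaulay type, including all $ADE$ singularities. We extend their infinite product expansion to these germs, and to arbitrary reduced germs with rational branches over a finite field. It follows that the stable Hecke algebra is finitely generated. In the $ADE$ case we embed it in a quantum torus. For double points we diagonalize it and write the flag Coh zeta function as one sum of Hall--Littlewood functions. For $y^2=x^{2m+1}$, this sum specializes to the level $m$ vacuum characters of $C_n^{(1)}$.
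\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Quot schemes of points on a singular curve record how torsion-free modules sit inside one another. Their flag versions record how such inclusions compose, and so give rise to an algebra of Hecke operators.

Let $k$ be a field. A \emph{reduced curve germ} will mean a local $k$-subalgebra $(R,\m)$ of finite codimension $\delta$ in $\tl R=\prod_{j=1}^b k[\![T_j]\!]$. We write $\fc$ for its conductor and $\omega$ for its canonical module. A \emph{lattice} is a finitely generated torsion-free $R$-module. It has \emph{rank $d$} if it has rank $d$ on every branch. Huang and Jiang \cite{HJ} study the series
\begin{align*}
Z^R_M(t_1,\dots,t_r)&=\sum_{\mathbf n\in\N^r}\bigl[\{M=L_0\supseteq\dots\supseteq L_r:\dim L_{i-1}/L_i=n_i\}\bigr]\,t^{\mathbf n},\\
\Zh_R(t_1,\dots,t_r)&=\sum_{\mathbf n\in\N^r}\bigl[\{0=\mathcal F_0\subseteq\dots\subseteq\mathcal F_r:\dim \mathcal F_i/\mathcal F_{i-1}=n_i\}\bigr]\,t^{\mathbf n}.
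\end{align*}
The coefficients of the first are motives of flag Quot schemes, in $K_0(\mathrm{Var}_k)$. Those of the second are motives of stacks of flags of finite modules, in the dimensional completion of $K_0(\mathrm{Var}_k)[\LL^{-1}]$.

For smooth curves both series factor \cite{MR,HJ}. For singular curves and $r=1$, there are formulas for $M=R^d,\tl R^d$ when $R$ is a double point \cite{HJ23}, and for $M=\tl R^d$ when $R$ is a torus knot singularity \cite{HJO}. For any plane branch, Oblomkov \cite{Obl} proves that lattices $L$ with $\tl RL=\tl R^d$, and chains between $L$ and $uL$ for a coordinate $u$, have polynomial point counts; see \cite{MP} for motivic results of this kind. For flags of arbitrary length in a given lattice, the one singular case that we know in the literature is the cusp \cite[Theorem~1.4]{HJ}. The present paper extends that theorem.

\subsection{Main results}
Put $q=\LL^{-1}$ and $(a)_n=(1-a)(1-aq)\cdots(1-aq^{n-1})$. For $p\in\Z\cup\{\infty\}$ let $\qbinom pn_q=(q^{p-n+1})_n/(q)_n$ if $n\ge0$, and let it be $0$ if $n<0$; here $q^\infty=0$. For finite $p$ we have $\qbinom pn_\LL=\LL^{n(p-n)}\qbinom pn_q$. A binomial coefficient of two vectors is the product over their coordinates, and $|v|$ is the sum of the coordinates of $v$.

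\begin{definition}[{cf.\ \cite[Definition~1.3]{HJ}}]
Let $\Quot_{n;N}(M)$ be the locus of colength $n$ submodules of $M$ that are isomorphic to $N$. The \emph{Hecke transition matrix}, indexed by isomorphism classes of lattices, is
\[
H_R(t)_{M,N}=\sum_n[\Quot_{n;N}(M)]\,t^n .
\]
The \emph{stable} matrix $\Hh_R(t)=\sum_n\Hh_{R,n}t^n$ is indexed by \emph{stable classes}, that is, by lattices of constant rank up to free summands. For $M,N$ of rank $d$,
\[
\Hh_R(t)_{M,N}=\lim_{n\to\infty}H_R(q^{d+n}t)_{M\oplus R^n,\,N\oplus R^n}.
\]
\end{definition}

We say that $R$ has \emph{finite CM type} if it has finitely many indecomposable lattices $X_i$ ($i\in I$, with $X_0=R$) and each $\End(X_i)$ has residue field $k$. Suppose for a moment that $k$ is algebraically closed. Then the second condition is automatic, and finite CM type says exactly that the Hecke transition matrix is finite in every rank \cite[Ch.~4]{LW}. In characteristic zero, the singular germs of finite CM type are those that birationally dominate an $ADE$ plane curve singularity, and the Gorenstein ones are the $ADE$ singularities themselves \cite{GK}.

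Our formula uses only the Auslander--Reiten quiver. For $X_i\not\simeq\omega$, let
\[
0\to X_i\to E_i\to X_i^+\to0
\]
be the Auslander--Reiten sequence. For $X_i\simeq\omega$, put $E_i=\Hom(\m,\omega)\supset\omega$ and $X_i^+=0$. Let $w(M)\in\N^I$ list the multiplicities of the $X_i$ in $M$. Define endomorphisms $\tau$ and $C$ of $\Z^I$ by
\[
(\tau v)_i=w(X_i^+)\cdot v,\qquad (Cv)_i=v_i-w(E_i)\cdot v+(\tau v)_i .
\]
We identify the stable class of a rank $d$ lattice $M$ with $\widehat w(M)=w(M)-d\,w(R)$.

\begin{definition}
For $p\in\Z^I$ and $u\in\N^I$, let
\begin{equation}\label{eq:phi}
\varphi(p,u)=\sum_{\beta^1,\beta^2,\dots}\ \prod_{i\in I}(-1)^{\beta^1_i}\LL^{\binom{\beta^1_i}2}\prod_{l\ge1}\LL^{\beta^l\cdot(p^l-\beta^l+\tau\beta^{l+1})}\qbinom{p^l}{\beta^l-\tau\beta^{l+1}}_q ,
\end{equation}
where $p^l=p-C(\beta^{l+1}+\beta^{l+2}+\cdots)$. The sum runs over the finitely many sequences in $\N^I$ with sum $u$ such that $\beta^l\ge\tau\beta^{l+1}$ for $l\geq1$ and $\beta^l_0=0$ for $l\ge2$. Let $\Phi(t)$ be the matrix indexed by $\Z^I$ with
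\[
\Phi(t)_{p,p'}=\sum_{u\in\N^I,\ Cu=p-p'}\varphi(p,u)\,t^{u_0}.
\]
Define $\Ph(t)$ in the same way, with $p^l_0$ replaced by $\infty$ inside the Gaussian binomials.
\end{definition}

By Lemma~\ref{lem:finite} these matrices are invertible, and each coefficient in the next theorem is a finite sum. We write $e_M$ and $e_p$ for coordinate row vectors, and $\mathbf 1$ for the column of ones.

\begin{theorem}\label{thm:main}
Let $R$ have finite CM type.
\begin{enumerate}
\item $H_R(t)_{M,N}$ is the $(w(M),w(N))$ entry of $\Phi(t)^{-1}\Phi(0)$, and it lies in $\Z[\LL][\![t]\!]$.
\item $\Hh_R(t)_{M,N}$ is the $(\widehat w(M),\widehat w(N))$ entry of $\Ph(t)^{-1}\Ph(0)$.
\item $Z^R_M(t_1,\dots,t_r)=e_MH_R(t_1)\cdots H_R(t_r)\mathbf 1$ for every lattice $M$.
\item $\Zh_R(t_1,\dots,t_r)=e_R\Hh_R(t_1)\cdots\Hh_R(t_r)\mathbf 1$.
\end{enumerate}
In particular, the motive of every flag Quot scheme of every lattice is a polynomial in $\LL$, and the motive of every flag Coh stack is a rational function of $\LL$. They depend on $R$ and $k$ only through $C$ and $\tau$.
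\end{theorem}

For a smooth germ, $C=\tau=0$ and $\Phi(t)_{d,d}=\prod_{i=0}^{d-1}(1-\LL^it)$, so (a) is the classical formula. For the cusp, $Cv=(v_0-v_1,v_1-v_0)$ and $\tau v=(0,v_1)$. The entries need not have positive coefficients. For $R=k[\![x,y]\!]/(xy(x-y))$, the ideals of colength two form a projective line. Three of them are decomposable and the others are isomorphic to $\End(\m)$, so $[\Quot_{2;\End(\m)}(R)]=\LL-2$.

\subsection{Hecke algebras}
The \emph{stable Hecke algebra} $\widehat{\mathcal H}_R^+$ is generated over $\Q(\LL)$ by the matrices $\Hh_{R,n}$. For the cusp, \cite{HJ} derives an infinite product for $\Hh_R(t)$ from a three-term recursion, which is verified on the explicit entries. We give a geometric proof that does not depend on a classification of lattices.

\begin{theorem}\label{thm:product}
Let $R$ have finite CM type. Alternatively, let $k$ be finite, let $R$ be any reduced curve germ, and replace motives by point counts. Put $D=2\delta$ if $R$ is Gorenstein, and $D=2\dim\tl R/\fc$ otherwise. There is a matrix polynomial $F_R(t)$ of degree at most $D$ such that
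\[
\Hh_R(t)=(qt)_\infty^{-b}\ \cdots F_R(q^3t)\,F_R(q^2t)\,F_R(qt).
\]
Consequently $\widehat{\mathcal H}_R^+$ is generated by $\Hh_{R,1},\dots,\Hh_{R,D}$.
\end{theorem}

Huang and Jiang announce a connection between their recursion and a quantum algebra. Here is one such connection for all $ADE$ singularities. Let $\Lambda\subseteq\Z^I$ be the group of classes of rank zero on every branch. We will see that $\Lambda=C\Z^I$, and that $\langle p,Cv\rangle=p\cdot v$ is a well-defined bilinear form on $\Lambda$. For $\xi\in\Lambda$, define a matrix $Y^\xi$ indexed by $\Lambda$ by $e_pY^\xi=\LL^{\langle p,\xi\rangle}e_{p-\xi}$. Then
\[
Y^\xi Y^\eta=q^{\langle\xi,\eta\rangle}Y^{\xi+\eta},
\]
so these matrices span a quantum torus $\mathbb T$ of rank $|I|-b$ over $\Q(\LL)$. Put
\[
\mathsf G(t)=\sum_{\xi\in\Lambda}\bigl(\Phi(t)^{-1}\bigr)_{w(R),\,w(R)-\xi}\,Y^\xi .
\]
Let $\Xi$ be the submatrix of $\Ph(0)^{-1}$ whose rows are the stable classes and whose columns are $\Lambda$.

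\begin{theorem}\label{thm:torus}
Let $R$ be Gorenstein of finite CM type. Then $\mathsf G(t)\in\mathbb T[\![t]\!]$ and
\[
\Hh_R(t)\,\Xi=\Xi\,\bigl(\cdots\mathsf G(q^3t)\,\mathsf G(q^2t)\,\mathsf G(qt)\bigr).
\]
This relation defines an embedding of algebras $\widehat{\mathcal H}_R^+\hookrightarrow\mathbb T$. In particular, $\widehat{\mathcal H}_R^+$ is a domain of Gelfand--Kirillov dimension at most $|I|-b$.
\end{theorem}

For the cusp, $\mathsf G(t)=(1+tY^\xi)(1+tY^{-\xi})/(1-t)$ with $\xi=(1,-1)$.

\subsection{Double points}
In type $A$ everything can be summed. Let $R$ be the germ $y^2=x^{2m+1}$, with $b=1$, or the germ $y(y-x^m)=0$, with $b=2$. Put $R_i=k[\![x]\!]+x^{m-i}\tl R$, so that $R_0=R$ and $R_m=\tl R$. The lattices of rank $d$ are
\[
M_\lambda=\bigoplus_{i=0}^mR_i^{\lambda_i-\lambda_{i+1}},\qquad d=\lambda_0\ge\lambda_1\ge\dots\ge\lambda_m\ge\lambda_{m+1}=0 .
\]
Thus the stable classes are the partitions $\lambda=(\lambda_1,\dots,\lambda_m)$.

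Let $P'_\kappa(t_1,\dots,t_r;q)$ be the Hall--Littlewood function $P_\kappa(\,\cdot\,;q)$ evaluated on the alphabet $\{q^st_j: s\ge0,\ 1\le j\le r\}$. Let $\odd(\kappa)$ be the number of odd parts of the partition $\kappa$.

\begin{theorem}\label{thm:double}
Let $R$ be a double point as above.
\begin{enumerate}
\item In rank $d$, the $(M_\lambda,M_\mu)$ entry of $H_R(q^dt)$ is
\begin{multline*}
\sum_\nu\left(\frac{(q)_{\nu_m}}{(q)_{\mu_m}(qt)_{\nu_m}}\right)^{b}\,
\prod_{i=1}^m q^{\nu_i(\nu_i-\lambda_i)-\mu_i(\nu_i-\mu_i)}\,t^{2\nu_i-\lambda_i-\mu_i}\\
\times\prod_{i=1}^m\frac{(q)_{\nu_{i-1}-\lambda_i}(q)_{\nu_{i-1}-\mu_i}}{(q)_{\nu_{i-1}-\nu_i}(q)_{\mu_{i-1}-\mu_i}(q)_{\nu_i-\lambda_i}(q)_{\nu_i-\mu_i}},
\end{multline*}
summed over $d=\nu_0\ge\nu_1\ge\dots\ge\nu_m$ with $\nu_i\ge\max\{\lambda_i,\mu_i\}$.
\item In a basis of Koornwinder polynomials in $z_1,\dots,z_m$, given in \eqref{eq:eigen}, $\Hh_R(t)$ is the matrix of multiplication by
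\[
(qt)_\infty^{-b}\prod_{i=1}^m(-q^{1/2}tz_i)_\infty\,(-q^{1/2}t/z_i)_\infty .
\]
The algebra $\widehat{\mathcal H}_R^+$ is the polynomial ring on $\Hh_{R,1},\dots,\Hh_{R,m}$.
\item With the convention $0^0=1$,
\[
\Zh_R(t_1,\dots,t_r)=\prod_{j=1}^r(qt_j)_\infty^{-b}\sum_{\kappa_1\le2m}(1-b)^{\odd(\kappa)}\,q^{\frac{|\kappa|+\odd(\kappa)}2}\,P'_\kappa(t_1,\dots,t_r;q).
\]
\end{enumerate}
\end{theorem}

For $m=b=1$, parts (a) and (b) recover the formulas of \cite[Theorems~1.4 and~1.10]{HJ}, and part (c) evaluates the matrix product given there. When $b=1$, only partitions with even parts contribute to (c). Bartlett and Warnaar \cite[Theorem~1.1]{BW} identify exactly this sum with an affine character, which gives the following.

\begin{corollary}
Let $R=k[\![T^2,T^{2m+1}]\!]$ and $n\geq1$. The normalized $2n$-step series $\Zh_R/\Zh_{\tl R}$, evaluated at $(x_1,x_1^{-1},\dots,x_n,x_n^{-1})$, is the character $e^{-m\Lambda_0}\operatorname{ch}V(m\Lambda_0)$ of the affine Lie algebra $C_n^{(1)}$. Here $q$ is the exponential of minus the null root, and $x_i=e^{-\alpha_i-\dots-\alpha_{n-1}-\alpha_n/2}$.
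\end{corollary}

\begin{remark}
Over a finite field, $H_R(t)$ is Solomon's matrix of partial zeta functions \cite{Sol,BR}; see \cite{Lyn} for recent formulas. Iyama \cite{Iya} studied its determinant by representation-theoretic methods. The comparison of tops and socles behind Theorem~\ref{thm:main}, and the matrix $\Xi$, are modelled on Nakajima's $t$-analogues of $q$-characters \cite{Nak}. The shape of the answer resembles Hausel's formula for quiver varieties \cite{Hau}. The recursion behind Theorem~\ref{thm:product} is a form of a standard Hall algebra identity for framed sheaves (see \cite{Bri}), and the degree bound adapts an argument of \cite{BRV}.

We do not obtain a cancellation-free formula like Theorem~\ref{thm:double}(a) in types $D$ and $E$. In infinite CM type we prove only Theorem~\ref{thm:product}.
\end{remark}

\section{Main players}

\subsection{Conventions}
For a field extension $k'/k$, a subscript $k'$ denotes completed base change, which is exact on finitely generated modules. We use the following principle freely. If two constructible families over a variety $S$ have piecewise isomorphic fibers over the residue field of each point of $S$, then their total spaces have the same motive. This follows by spreading out and Noetherian induction. In particular, a morphism that is bijective on $k'$-points for all $k'$ preserves motives. We also use that $\Z[\LL]\subseteq K_0(\mathrm{Var}_k)$ is a polynomial ring.

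\begin{lemma}\label{lem:conductor}
For $z\in\fc$ and any lattice $N$, the map $z\cdot\mathrm{id}_N$ factors through a free module.
\end{lemma}
\begin{proof}
Choose a surjection $R^a\to N$. The induced surjection $\tl R^a\to\tl RN$ has an $\tl R$-linear section $\sigma$, and $z\sigma$ maps $N$ into $R^a$.
\end{proof}

\subsection{Auslander--Reiten sequences}
Until the end of \S\ref{sec:finite}, $R$ has finite CM type. Let $\rad$ denote the radical of the category of lattices. We need the following standard facts \cite{Yos,LW}.
\begin{enumerate}[label=(AR\arabic*)]
\item For every lattice $M$ and every $i$, there is an exact sequence
\[
0\to\Hom(X_i^+,M)\to\Hom(E_i,M)\to\rad(X_i,M)\to0 .
\]
For $X_i\simeq\omega$, this is the $\omega$-dual of $\rad(-,R)=\Hom(-,\m)$.
\item The map $X_i\mapsto X_i^+$ is a bijection from the indecomposables other than $\omega$ to those other than $R$. The radical maps into $X_i^+$ are the maps that factor through $E_i\to X_i^+$.
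\item The $j$-th column of $C$ is $w(X_j)-w(E_i)+w(X_i)$ if $X_j=X_i^+$, and it is $w(R)-w(\m)$ if $j=0$.
\end{enumerate}
The last fact holds because the multiplicity of $X_j$ in $E_l$, and that of $X_l$ in $E_i$ (or in $\m$), both equal $\dim_k(\rad/\rad^2)(X_l,X_j)$. It shows that $C\Z^I\subseteq\Lambda$.

\begin{lemma}\label{lem:finite}
Only finitely many $u\in\N^I$ have given values of $u_0$ and $Cu$.
\end{lemma}
\begin{proof}
Take a lattice $X$ of constant rank $a$ that has every $X_i$ as a summand, and fix an inclusion $R^a\subseteq X$. The additive function $f(M)=\dim\Hom(R^a,M)/\Hom(X,M)$ defines a linear form on $\Z^I$. Let $j\ne0$. The Auslander--Reiten sequence ending in $X_j$ stays exact under $\Hom(R^a,-)$. Under $\Hom(X,-)$ it acquires a cokernel of dimension $w(X)_j$. Hence $f$ takes the value $-w(X)_j<0$ on the $j$-th column of $C$, and so $u_0$ and $f(Cu)$ bound $u$.
\end{proof}

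Consider matrices whose $t^n$-coefficient is supported on the pairs $(p,p-Cu)$ with $u\in\N^I$ and $u_0=n$. By the lemma they form an associative ring, in which $\Phi^{-1}=\sum_{l\geq0}(1-\Phi)^l$ is a finite sum in each entry and each degree.

\subsection{Quot schemes of functors}
Let $\Gamma=\End(\bigoplus_iX_i)$ have radical $J$, so that $\Gamma/J=k^I$. We regard right $\Gamma$-modules as additive contravariant functors on lattices. The dimension vector of $F$ is $(\dim F(X_i))_i$. We write $\tp F$ for the dimension vector of $F/FJ$, and $\soc F$ for that of the submodule killed by $J$.

The finitely generated projective modules are the functors $h_M=\Hom(-,M)$, and $\tp h_M=w(M)$. By (AR2), the simple modules have the resolutions
\begin{equation}\label{eq:resolution}
0\to h_{X_i}\to h_{E_i}\to h_{X_j}\to S_j\to0,\qquad 0\to h_\m\to h_R\to S_0\to0,
\end{equation}
where $X_j=X_i^+$.

Let $Q_v(M)$ be the projective scheme of submodules $U\subseteq h_M$ whose quotient has dimension vector $v$, realized in a Grassmannian of $h_M/h_MJ^{|v|}$. By Lemma~\ref{lem:conductor}, the quotient is killed by $\fc\,\m^{v_0}$. So for fixed $v_0$, only finitely many $Q_v(M)$ are nonempty. Let $Q_{v,s}(M)$ be the locally closed stratum on which the quotient has socle vector $s$. Let $Q_v^\circ(M)$ be the union of the strata with $s_i=0$ for all $i\ne0$.

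\begin{lemma}\label{lem:top}
Every field-valued point $U$ of $Q_{v,s}(M)$ satisfies
\[
\tp U=w(M)-Cv+\tau s .
\]
\end{lemma}
\begin{proof}
Fix $i$. To a functor $F$ attach the complex $F(X_i^+)\to F(E_i)\to F(X_i)$, in degrees $2,1,0$. By (AR1) and (AR2),
\[
\dim H_0(F)=(\tp F)_i,\qquad \dim H_2(F)=(\tau\soc F)_i .
\]
For $h=(h_M)_{k'}$ we have $H_1(h)=0$ by (AR1). With $F=h/U$ we therefore get an exact sequence
\[
0\to H_1(F)\to H_0(U)\to H_0(h)\to H_0(F)\to0 .
\]
The complex attached to $F$ has Euler characteristic $(Cv)_i$. Hence
\[
\dim H_0(F)-\dim H_1(F)=(Cv-\tau s)_i,
\]
and the claim follows.
\end{proof}

\begin{lemma}\label{lem:lattice}
The morphism $\bigsqcup_{v_0=n}Q^\circ_v(M)\to\Quot_n(M)$ given by $U\mapsto U(R)$ is bijective on $k'$-points for all $k'$. The preimage of $\Quot_{n;N}(M)$ is the union of the $Q_v^\circ(M)$ with $w(N)=w(M)-Cv$.
\end{lemma}
\begin{proof}
Given $L\subseteq M_{k'}$, put $U_L=\Hom_R(-,L)$. The quotient by $U_L$ embeds in $\Hom_R(-,M_{k'}/L)$, and a nonzero subfunctor of the latter is nonzero on $R$. So $U_L$ lies in some $Q_v^\circ(M)$.

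Conversely, let $U\in Q_v^\circ(M)$ and $L=U(R)$. Then $U\subseteq U_L$, and $U_L/U$ vanishes on $R$. Its socle is supported at $0$, so $U=U_L$.

Since $\tau s=0$ by (AR2), Lemma~\ref{lem:top} gives $\tp U_L=w(M)-Cv$. Write this vector as $w(N)$; it depends only on the isomorphism class of $L$. Nakayama's lemma gives a surjection $(h_N)_{k'}\to U_L$, hence a surjection $N_{k'}\to L$. Since $Cv\in\Lambda$, these torsion-free modules have the same ranks, so the surjection is an isomorphism.
\end{proof}

\section{Flag zeta functions over a germ of finite CM type}\label{sec:finite}
In this section we prove Theorem~\ref{thm:main}.

\subsection{Computing $H_R(t)$}
Fix $M$, omit it from the notation, and put $w=w(M)$. For $\beta\in\N^I$ let
\[
B_{v,\beta}=\sum_s[Q_{v,s}]\qbinom s\beta_\LL ,
\]
so that $B_{v,0}=[Q_v]$.

\begin{lemma}\label{lem:double-count}
We have
\begin{equation}\label{eq:double-count}
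B_{v,\beta}=\sum_s[Q_{v-\beta,s}]\qbinom{w-C(v-\beta)+\tau s}{\beta}_\LL ,
\end{equation}
and all the motives $[Q_{v,s}]$ lie in $\Z[\LL]$.
\end{lemma}
\begin{proof}
Consider the pairs $(U,U')\in Q_v\times Q_{v-\beta}$ with $U'J\subseteq U\subseteq U'$. The fiber over $U$ is a product of Grassmannians of subspaces of the socle of $h_M/U$. The fiber over $U'$ is a product of Grassmannians of quotients of $U'/U'J$. Comparing the two projections and using Lemma~\ref{lem:top} gives \eqref{eq:double-count}.

Now induct on $|v|$. If $v\ne0$, then $Q_{v,0}$ is empty. The $B_{v,\beta}$ with $\beta\ne0$ lie in $\Z[\LL]$ by \eqref{eq:double-count}. They determine the $[Q_{v,s}]$ with $s\ne0$ through a unitriangular system over $\Z[\LL]$.
\end{proof}

From now on we may compute in $\Z[\LL^{\pm1}]$.

\begin{lemma}\label{lem:rows}
The row vector $\mathsf Z_M(t)=\sum_v[Q_v]\,t^{v_0}e_{w-Cv}$ satisfies
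\[
\mathsf Z_M(t)\,\Phi(t)=e_w,\qquad \mathsf Z_M(t)\,\Phi(0)=\sum_v[Q^\circ_v]\,t^{v_0}e_{w-Cv}.
\]
\end{lemma}
\begin{proof}
The $q$-Vandermonde identity holds for all integer upper entries. Together with (AR2), it gives
\[
\qbinom{p+\tau s}\beta_\LL=\sum_{\gamma\in\N^I,\ \gamma_0=0}\LL^{\beta\cdot(p-\beta+\tau\gamma)}\qbinom p{\beta-\tau\gamma}_q\qbinom s\gamma_\LL .
\]
Taking $p=w-C(v-\beta)$, we rewrite \eqref{eq:double-count} as
\[
B_{v,\beta}=\sum_{\gamma_0=0}\LL^{\beta\cdot(p-\beta+\tau\gamma)}\qbinom p{\beta-\tau\gamma}_qB_{v-\beta,\gamma}.
\]
Start from $\beta^1=\beta$ and iterate until the second index is zero. If the successive second indices $\beta^1,\beta^2,\dots$ have sum $u$, the process ends at $[Q_{v-u}]$. The vector $p$ used in step $l$ is
\[
w-C(v-u)-C(\beta^{l+1}+\beta^{l+2}+\cdots).
\]
With $\mu(\beta)=\prod_i(-1)^{\beta_i}\LL^{\binom{\beta_i}2}$, comparison with \eqref{eq:phi} now gives
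\begin{equation}\label{eq:mobius}
\sum_\beta\mu(\beta)B_{v,\beta}=\sum_u[Q_{v-u}]\,\varphi\bigl(w-C(v-u),u\bigr).
\end{equation}
Since $u_0=\beta^1_0$, this also holds with the two sums restricted to $\beta_0=0$ and $u_0=0$.

For $a\in\N$ we have $\sum_n(-1)^n\LL^{\binom n2}\qbinom an_\LL=0$ unless $a=0$. So the left side of \eqref{eq:mobius} is $[Q_{v,0}]$, which is $1$ for $v=0$ and $0$ otherwise. Its restricted version is $[Q_v^\circ]$. These are the two claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)(b)]
Lemmas~\ref{lem:lattice} and~\ref{lem:rows} give
\begin{equation}\label{eq:row}
e_{w(M)}\Phi(t)^{-1}\Phi(0)=\sum_NH_R(t)_{M,N}\,e_{w(N)} .
\end{equation}
With Lemma~\ref{lem:double-count}, this proves (a).

Replace $p$ by $p+d\,w(R)$ in \eqref{eq:phi}. This multiplies the power of $\LL$ by $\LL^{du_0}$ and adds $d$ to each $p_0^l$ in the binomials. Therefore
\[
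\Phi(q^dt)_{p+dw(R),\,p'+dw(R)}\longrightarrow\Ph(t)_{p,p'}\qquad(d\to\infty).
\]
By Lemma~\ref{lem:finite}, the sums that compute inverses and products have finite index sets independent of $d$. So (b) follows from (a).
\end{proof}

\subsection{Computing the flag zeta functions}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)(d)]
Project a flag to its first step $L_1$. Over a $k'$-point of $\Quot_{n_1;N}(M)$, we have $L_1\simeq N_{k'}$ by Lemma~\ref{lem:lattice}. So the fiber is the base change of a flag Quot scheme of $N$. This gives
\[
Z^R_M(t_1,\dots,t_r)=\sum_NH_R(t_1)_{M,N}\,Z^R_N(t_2,\dots,t_r),
\]
and (c) follows by induction.

By \cite[Theorem~1.1]{HJ},
\[
\Zh_R(t_1,\dots,t_r)=\lim_{d\to\infty}Z^R_{R^d}(q^dt_r,\dots,q^dt_1).
\]
The duality $\Hom_k(-,k)$ shows that reversing the variables does not change $\Zh_R$. It remains to take the limit in (c). If $L\subseteq M\oplus R^d$ has colength $n\le d$, the image of $R^d$ in the quotient needs at most $n$ generators. After a change of basis of $R^d$, we thus have $L=L'\oplus R^{d-n}$ with $L'\subseteq M\oplus R^n$. Hence in each degree only a finite set of stable classes occurs, independently of $d$, and we may take the limit termwise.
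\end{proof}

\section{The stable Hecke algebra}
In this section we prove Theorems~\ref{thm:product} and~\ref{thm:torus}. Both come from adding one free summand at a time.

\subsection{The infinite product}
We work in either setting of Theorem~\ref{thm:product}. Let $N$ and $N'$ have ranks $d$ and $d+1$. Let $V_n(N,N')\subseteq\Quot_{n;N'}(N\oplus R)$ be the locus of submodules that project onto $N$. Such a submodule is given by an ideal $\fa$ of colength $n$ and a map $\phi\colon N\to R/\fa$, as
\[
L_\phi=\{(x,r):\phi(x)=r\bmod\fa\}.
\]
Define
\[
G(t)_{N,N'}=\sum_nq^{nd}\,[V_n(N,N')]\,t^n .
\]
Extending $\phi$ to $N\oplus R$ contributes a factor $\LL^n$ and replaces $L_\phi$ by a module isomorphic to $L_\phi\oplus R$. So $G(t)$ is a matrix indexed by stable classes. Its constant term is the identity, and each coefficient has finitely many nonzero entries in each row.

\begin{lemma}\label{lem:product}
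$\Hh_R(t)=\cdots G(q^3t)\,G(q^2t)\,G(qt)$.
\end{lemma}
\begin{proof}
Let $M$ have rank $d$. Sorting the submodules of $M\oplus R$ by their images in $M$ gives
\[
H_R(t)_{M\oplus R,N'}=\sum_NH_R(t)_{M,N}\,G(\LL^dt)_{N,N'} .
\]
Iterating, and indexing the columns by stable classes, we get
\[
e_{M\oplus R^n}H_R(q^{d+n}t)=e_MH_R(q^{d+n}t)\,G(q^nt)\cdots G(qt).
\]
As $n\to\infty$, the vector $e_MH_R(q^{d+n}t)$ tends to $e_M$. In a fixed row and degree, the remaining product is a fixed finite combination of the sums
\[
\sum_{n\ge s_1>\dots>s_l\ge1}q^{n_1s_1+\dots+n_ls_l},\qquad n_i\ge1,
\]
and these converge.
\end{proof}

\begin{lemma}\label{lem:degree}
$F_R(t):=(1-t)^bG(t)$ is a polynomial of degree at most $D$.
\end{lemma}
\begin{proof}
Write $\fc=\prod_jT_j^{c_j}k[\![T_j]\!]$. Put $D_j=c_j$ if $R$ is Gorenstein and $D_j=2c_j$ otherwise. Then $D=\sum_jD_j$, because $\dim\tl R/\fc=2\delta$ in the Gorenstein case.

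Say that $\fa$ has order $o\in\N^b$ if $\fa\tl R=\prod_jT_j^{o_j}k[\![T_j]\!]$. Let $G^o(t)$ be the contribution of these ideals to $G(t)$. After a field extension, $\fa$ contains a generator of $\fa\tl R$, and the principal ideal it generates in $R$ has colength $|o|$. So $\deg G^o\le|o|$. Let $o'$ be obtained from $o$ by adding $1$ to $o_j$. We claim that
\begin{equation}\label{eq:shift}
G^{o'}(t)=t\,G^o(t)\qquad\text{if }o_j\ge D_j .
\end{equation}

Let $\pi\in\tl R$ be $T_j$ on the $j$-th branch and $1$ on the others. If $\fa$ has order $o$ and $\fa'$ has order $o'$, then $(\pi-1)\fa$ and $(\pi^{-1}-1)\fa'$ lie in $\fc$. Hence $\fa\mapsto\pi\fa$ is an isomorphism between the two strata of ideals. It raises the colength by one.

Next compare the maps $\phi$, using the exact sequence
\[
0\to\frac{\Hom(N,R)}{\Hom(N,\fa)}\to\Hom(N,R/\fa)\to\ker\bigl(\Ext^1(N,\fa)\to\Ext^1(N,R)\bigr)\to0 .
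\]
The module $L_\phi$ is the middle term of the extension attached to $\phi$. Passing from $\fa$ to $\pi\fa$ raises the dimension of the first term by $d$. This cancels the change in the factor $q^{nd}$.

It remains to see that the isomorphism $\pi\colon\fa\to\pi\fa$ identifies the two kernels. For this it suffices that $\pi-1\colon\fa\to R$ induce zero on $\Ext^1(N,-)$. If $R$ is Gorenstein, then $\Ext^1(N,R)=0$. Otherwise $o_j\ge2c_j$, so $\pi-1$ is an element of $\fc$ times a map $\fa\to R$, and Lemma~\ref{lem:conductor} applies. This proves \eqref{eq:shift}.

Summing geometric series gives
\[
(1-t)^bG(t)=\sum_{0\le o_j\le D_j}(1-t)^{\#\{j\,:\,o_j<D_j\}}\,G^o(t),
\]
and every term has degree at most $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
The two lemmas give the product. It implies
\[
(1-t)^b\,\Hh_R(\LL t)=\Hh_R(t)\,F_R(t).
\]
Write $F_R(t)=\sum F_nt^n$. Comparing coefficients expresses $(\LL^n-1)\Hh_{R,n}-F_n$ through the $\Hh_{R,i}$ and $F_i$ with $i<n$. So $\Hh_{R,1},\dots,\Hh_{R,n}$ generate the same algebra as $F_1,\dots,F_n$. Since $F_n=0$ for $n>D$, the theorem follows.
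\end{proof}

\subsection{The quantum torus}
Let $R$ have finite CM type. An element of $\Lambda$ has the form $w(M)-w(N)$, where $M$ and $N$ have the same ranks. Then $N$ embeds in $M$ with finite colength, so Lemma~\ref{lem:lattice} gives $\Lambda=C\Z^I$. Hence $\ker C$ has rank $b$. It contains the $b$ independent vectors that list the ranks of the $X_i$ on a branch, and these are orthogonal to $\Lambda$. Thus the form $\langle\ ,\ \rangle$ is well defined.

By Lemma~\ref{lem:rows},
\[
\mathsf G(t)=\sum_v[Q_v(R)]\,t^{v_0}Y^{Cv},\qquad e_M\Xi=\sum_{v_0=0}[Q_v(M)]\,e_{\widehat w(M)-Cv}.
\]
For the second formula we used that $\Phi(0)=\Ph(0)$ is invariant under translation by $w(R)$. So $\mathsf G(t)\in\mathbb T[\![t]\!]$, and the rows of $\Xi$ have finite support. They are unitriangular with respect to the linear form $f$ of Lemma~\ref{lem:finite}, hence linearly independent.

\begin{lemma}\label{lem:split}
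If $R$ is Gorenstein, then
\[
[Q_v(M\oplus R)]=\sum_{v'+v''=v}\LL^{(w(M)-Cv')\cdot v''}\,[Q_{v'}(M)]\,[Q_{v''}(R)] .
\]
\end{lemma}
\begin{proof}
A submodule of $h_M\oplus h_R$ is given by its image $U'\subseteq h_M$, its intersection $U''$ with $h_R$, and a homomorphism $U'\to F:=h_R/U''$.

By \eqref{eq:resolution}, $\Ext^2(S_0,F)=0$, and $\dim\Ext^2(S_j,F)=(\tp F)_i$ when $X_j=X_i^+$. In the latter case $i\ne0$, because $R\simeq\omega$. The top of $F$ is supported at $0$, so this group vanishes too. Therefore $\Ext^{n}(U',F)=\Ext^{n+1}(h_M/U',F)=0$ for all $n\ge1$.

So $\dim\Hom(U',F)$ is the Euler form of $U'$ and $F$. By \eqref{eq:resolution} and (AR3), it equals $(w(M)-Cv')\cdot v''$. The argument holds over every extension of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
For $M$ of rank $d$, index the columns of $\mathsf Z_M(t)$ by $\Lambda$, by subtracting $d\,w(R)$. The exponent in Lemma~\ref{lem:split} is $dv''_0+\langle\widehat w(M)-Cv',Cv''\rangle$. So the lemma says that $\mathsf Z_{M\oplus R}(t)=\mathsf Z_M(t)\,\mathsf G(\LL^dt)$, and hence
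\[
\mathsf Z_{M\oplus R^n}(q^{d+n}t)=\mathsf Z_M(q^{d+n}t)\,\mathsf G(q^nt)\cdots\mathsf G(qt).
\]
Let $n\to\infty$. The first factor on the right tends to $e_M\Xi$. The left side tends to $e_{\widehat w(M)}\Ph(t)^{-1}$, which equals $e_M\Hh_R(t)\,\Xi$ by the limit of \eqref{eq:row}. This proves the relation.

It follows that for each $h\in\widehat{\mathcal H}_R^+$ there is $a\in\mathbb T$ with $h\Xi=\Xi a$. The element $a$ is unique: the row $e_R\Xi$ is the coordinate vector at $0\in\Lambda$, and an element of $\mathbb T$ is determined by that row. Conversely $a$ determines $h$, since the rows of $\Xi$ are independent. So $h\mapsto a$ is an injective homomorphism. A quantum torus is a domain whose Gelfand--Kirillov dimension is its rank.
\end{proof}

\section{Flag zeta functions over a double point}
In this section we prove Theorem~\ref{thm:double}. The indecomposable lattices are $R_0,\dots,R_{m-1}$ and the $b$ branches of $\tl R$ \cite[Ch.~4]{LW}. For $i<m$, the ring $R_i$ is local with maximal ideal $xR_{i+1}$, and $\dim R_{i+1}/R_i=1$. Moreover
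\begin{equation}\label{eq:homs}
\Hom(R_i,R_j)=R_j\quad(i\le j),\qquad \Hom(R_i,R_j)=x^{i-j}R_i\quad(i\ge j).
\end{equation}
The Auslander--Reiten quiver is read off from \eqref{eq:homs}, and it is the same over every field. The sequence starting at $R_i$, for $0<i<m$, has middle term $R_{i-1}\oplus R_{i+1}$ and ends at $R_i$. If $b=1$, the sequence from $\tl R$ to $\tl R$ has middle term $R_{m-1}\oplus\tl R$. If $b=2$, the sequence from one branch to the other has middle term $R_{m-1}$.

By Theorem~\ref{thm:main}(a), it therefore suffices to prove part (a) for point counts over finite fields. Below, $|\lambda|$, $\lambda\cdot\mu$ and $\lambda^2=\lambda\cdot\lambda$ involve only the coordinates $1,\dots,m$.

\subsection{Computing $H_R(t)$}
We write the count as an integral, as in \cite{BR}, and evaluate it by elimination, as Evans \cite{Eva} does over a discrete valuation ring.

\begin{proof}[Proof of Theorem~\ref{thm:double}(a)]
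Let $k$ be finite, $q=1/|k|$, $M=M_\lambda$ and $N=M_\mu$. Choose $\phi\in\Hom(N,M)$ at random with respect to Haar measure, and put $\ell(\phi)=\dim\coker\phi$.

By \eqref{eq:homs}, $\Hom(R_j,M)$ has colength $\sum_{i=1}^j(d-\lambda_i)$ in $M$. So if $L\simeq N$ has colength $n$ in $M$, then $\Hom(N,L)$ has colength $dn+\lambda\cdot\mu-\mu^2$ in $\Hom(N,M)$. A random endomorphism of $N$ is invertible with probability $\alpha=(q)_{\mu_m}^b\prod_{i=1}^m(q)_{\mu_{i-1}-\mu_i}$. Summing over the possible images of $\phi$, we get
\begin{equation}\label{eq:expectation}
H_R(q^dt)_{M,N}=\alpha^{-1}q^{\mu^2-\lambda\cdot\mu}\ \mathbb E\,t^{\ell(\phi)} .
\end{equation}

We eliminate the summands $R_0,R_1,\dots$ in turn. Before step $i$, where $1\le i\le m$, we have a Haar-random map between lattices of rank $\nu_{i-1}$. The source has $\nu_{i-1}-\mu_i$ summands $R_{i-1}$, and the target has $\nu_{i-1}-\lambda_i$. Their other summands are the summands $R_j$ of $N$ and $M$ with $j\ge i$.

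Reduce the block between the copies of $R_{i-1}$ modulo the maximal ideal. The result is a uniformly random matrix over $k$. It has rank $\nu_{i-1}-\nu_i$ with probability
\begin{equation}\label{eq:rank}
q^{(\nu_i-\lambda_i)(\nu_i-\mu_i)}\,\frac{(q)_{\nu_{i-1}-\lambda_i}(q)_{\nu_{i-1}-\mu_i}}{(q)_{\nu_{i-1}-\nu_i}(q)_{\nu_i-\lambda_i}(q)_{\nu_i-\mu_i}} .
\end{equation}
Condition on this matrix and bring it to the form $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. Write the whole map as $\left(\begin{smallmatrix}\phi_{11}&\phi_{12}\\ \phi_{21}&\phi_{22}\end{smallmatrix}\right)$, where $\phi_{11}$ is the invertible block. Then $\phi_{22}$ is independent of the other blocks. It is Haar-random in the group of maps whose $R_{i-1}$-block vanishes modulo the maximal ideal. The same is therefore true of $\phi_{22}-\phi_{21}\phi_{11}^{-1}\phi_{12}$, which has the same cokernel as the whole map.

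Now enlarge each remaining $R_{i-1}$ of the source to $R_i$, and shrink each remaining $R_{i-1}$ of the target to $xR_i\simeq R_i$. By \eqref{eq:homs}, the group just described is the group of all maps between the new lattices. This change lowers the colength by $2\nu_i-\lambda_i-\mu_i$, and it leaves us ready for step $i+1$.

After step $m$ we have a random square matrix of size $\nu_m$ over $\tl R$. By the smooth case on each branch, the expectation of $t^\ell$ for this matrix is $\bigl((q)_{\nu_m}/(qt)_{\nu_m}\bigr)^b$. Multiply by the factors \eqref{eq:rank} and the powers of $t$, sum over $\nu$, and substitute in \eqref{eq:expectation}.
\end{proof}

For partitions $\lambda\subseteq\nu$ with at most $m$ parts, put
\[
A_{\lambda\nu}(u)=(-u)^{|\nu|-|\lambda|}\prod_{i=1}^m\frac{q^{\binom{\nu_i-\lambda_i}2}}{(q)_{\nu_i-\lambda_i}}\ \prod_{i=1}^{m-1}\frac{(q)_{\nu_i-\lambda_{i+1}}}{(q)_{\nu_i-\nu_{i+1}}},
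\]
and put $A_{\lambda\nu}=0$ if $\lambda\not\subseteq\nu$. Let $g_\lambda=(q)_{\lambda_m}^b\prod_{i=1}^{m-1}(q)_{\lambda_i-\lambda_{i+1}}$. Letting $d\to\infty$ in part (a) gives
\begin{equation}\label{eq:LU}
\Hh_R(t)_{\lambda,\mu}=q^{(\mu^2-\lambda^2)/2}\sum_\nu\frac{g_\nu}{g_\mu\,(qt)^b_{\nu_m}}\,A_{\lambda\nu}(u)\,A_{\mu\nu}(u),\qquad u=-q^{1/2}t .
\end{equation}

\subsection{Diagonalizing $\Hh_R(t)$}
The coefficients in \eqref{eq:LU} are rational in $q$, so we may take $q$ to be a real number in $(0,1)$. Let $W_\lambda$ be the Macdonald polynomial $P_\lambda(\,\cdot\,;q,0)$. The dual Pieri rule \cite[VI.6]{Mac} and the principal specialization of skew Hall--Littlewood functions \cite{War} give the known identity
\begin{equation}\label{eq:pieri}
W_\lambda(z_1,\dots,z_m)\prod_{i=1}^m(uz_i)_\infty=\sum_\nu A_{\lambda\nu}(u)\,W_\nu(z_1,\dots,z_m).
\end{equation}

Let $\mathcal A$ be the ring of real Laurent polynomials in $z_1,\dots,z_m$ that are invariant under permutations and inversions of the variables. We filter it by total degree. Put $E(u)=\prod_i(uz_i)_\infty(u/z_i)_\infty$. For $a_1,a_2,u\in(-1,1)$, let $(f,g)_u$ be the integral over the unit torus, for normalized Haar measure, of
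\[
fg\ \frac{\prod_i(z_i^{\pm2})_\infty\prod_{i<j}(z_i^{\pm1}z_j^{\pm1})_\infty}{E(a_1)E(a_2)E(u)} ,
\]
where all choices of signs are multiplied together.

Let $K^u_\lambda$ be the monic Koornwinder polynomials with parameters $(q,0;a_1,a_2,u,0)$. We use the following facts \cite{Koo,Rai,vDE}. They form an orthogonal basis of $\mathcal A$ for $(\ ,\ )_u$. The polynomial $K_\lambda^u$ has degree $|\lambda|$, and its top homogeneous part is $W_\lambda$. Its squared norm is
\begin{equation}\label{eq:norm}
N^u_\lambda=\frac{2^mm!}{(a_1a_2q^{\lambda_m})_\infty(a_1uq^{\lambda_m})_\infty(a_2uq^{\lambda_m})_\infty\prod_{i=1}^m(q^{\lambda_i-\lambda_{i+1}+1})_\infty}.
\end{equation}
The next lemma is a degenerate case of Rains's connection formulas \cite{Rai}. We include a direct proof.

\begin{lemma}\label{lem:connection}
As power series in $u$,
\[
K^u_\nu=\sum_\lambda\frac{N^0_\nu}{N^0_\lambda}A_{\lambda\nu}(u)K^0_\lambda,\qquad E(u)K^0_\lambda=\sum_\nu\frac{N^0_\nu}{N^u_\nu}A_{\lambda\nu}(u)K^u_\nu .
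\]
\end{lemma}
\begin{proof}
Write $K^u_\nu=\sum_\lambda c_{\nu\lambda}(u)K^0_\lambda$ and $n=|\nu|-|\lambda|$. We first show that $c_{\nu\lambda}$ is a polynomial of degree at most $n$.

Replace the second parameter $0$ by a generic $s\in(0,1)$. Koornwinder's operator \cite{Koo} is $\sum_{i,\pm}\psi_i(z^{\pm1})(\mathsf T_i^{\pm1}-1)$, where $\mathsf T_i$ multiplies $z_i$ by $q$ and
\[
\psi_i(z)=\frac{(1-a_1z_i)(1-a_2z_i)(1-uz_i)}{(1-z_i^2)(1-qz_i^2)}\prod_{j\ne i}\frac{(1-sz_iz_j)(1-sz_i/z_j)}{(1-z_iz_j)(1-z_i/z_j)} .
\]
It is triangular on orbit sums of monomials, with distinct eigenvalues, and its eigenvectors are the Koornwinder polynomials. Write it as $\mathsf D'+u\mathsf D''$. Scaling all the $z_i$ to infinity shows that $\mathsf D''$ lowers the degree. So the eigenvalues do not depend on $u$, and the operator does not raise the joint degree in $(z,u)$. Applying a spectral projector to an orbit sum shows that $K_\nu^u$ has joint degree at most $|\nu|$. Gram--Schmidt orthogonalization is continuous in $s$, so this bound persists at $s=0$.

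Next,
\begin{equation}\label{eq:adjoint}
c_{\nu\lambda}(u)\,N^0_\lambda=(K^u_\nu,K^0_\lambda)_0=(K^u_\nu,E(u)K^0_\lambda)_u .
\end{equation}
The $u^l$-coefficient of $E(u)$ has degree $l$, and its top part is the $u^l$-coefficient of $\prod_i(uz_i)_\infty$. By orthogonality, the terms with $l<n$ contribute nothing to the right side. By \eqref{eq:pieri}, the term $l=n$ contributes $N^u_\nu A_{\lambda\nu}(u)$. So \eqref{eq:adjoint} equals $N^0_\nu A_{\lambda\nu}(u)+O(u^{n+1})$, and the error vanishes by the degree bound. Both formulas now follow from \eqref{eq:adjoint}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}(b)]
Take $a_1=-q^{1/2}$, $a_2=(1-b)q^{1/2}$ and $u=-q^{1/2}t$. By \eqref{eq:norm},
\[
N^0_\nu/N^0_\mu=g_\nu/g_\mu,\qquad N^0_\nu/N^u_\nu=(qt)^b_\infty/(qt)^b_{\nu_m}.
\]
Substitute the first formula of Lemma~\ref{lem:connection} in the second, and compare with \eqref{eq:LU}. The result is
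\begin{equation}\label{eq:eigen}
\sum_\mu\Hh_R(t)_{\lambda,\mu}\,\Psi_\mu=\frac{E(-q^{1/2}t)}{(qt)_\infty^b}\,\Psi_\lambda,\qquad \Psi_\lambda:=q^{-\lambda^2/2}K^0_\lambda .
\end{equation}

The logarithm of the multiplier is
\[
\sum_{n\ge1}\frac{t^n}{n(1-q^n)}\Bigl(bq^n-(-q^{1/2})^n p_n\Bigr),\qquad p_n=\sum_i(z_i^n+z_i^{-n}).
\]
The elements $p_1,\dots,p_m$ freely generate $\mathcal A$. By parity, every $q^{n/2}p_n$ is a polynomial over $\Q[q]$ in the $q^{i/2}p_i$ with $i\le m$. So $\Hh_{R,1},\dots,\Hh_{R,m}$ commute, are algebraically independent, and generate $\widehat{\mathcal H}_R^+$.
\end{proof}

\subsection{Computing $\Zh_R(t_1,\dots,t_r)$}
Let $\varepsilon\colon\mathcal A\to\mathbb R$ be the Koornwinder integral with parameters $(q,0;a_2,0,0,0)$, normalized by $\varepsilon(1)=1$. Rains and Warnaar \cite[Ch.~3--4]{RW} evaluate it on Macdonald polynomials; this evaluation is equivalent to their bounded Littlewood identity for Hall--Littlewood polynomials of type $BC$. With only one nonzero parameter, it reads
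\begin{equation}\label{eq:RW}
\varepsilon\bigl(W_{\kappa'}(z_1,z_1^{-1},\dots,z_m,z_m^{-1})\bigr)=a_2^{\odd(\kappa)}\qquad(\kappa_1\le2m),
\end{equation}
where $\kappa'$ is the conjugate of $\kappa$.

\begin{proof}[Proof of Theorem~\ref{thm:double}(c)]
Apply the first formula of Lemma~\ref{lem:connection} with $(0,a_2,-q^{1/2})$ in place of $(a_1,a_2,u)$. The weight is symmetric in its three parameters. So this expands $q^{\lambda^2/2}\Psi_\lambda$ in the polynomials orthogonal for $\varepsilon$. The coefficient of the constant polynomial is
\[
A_{0\lambda}(-q^{1/2})\prod_{i=1}^m(q)_{\lambda_i-\lambda_{i+1}}=q^{\lambda^2/2}.
\]
Hence $\varepsilon(\Psi_\lambda)=1$ for all $\lambda$. Since $\Psi_0=1$, Theorem~\ref{thm:main}(d) and \eqref{eq:eigen} give
\[
\Zh_R(t_1,\dots,t_r)=\varepsilon\Bigl(\prod_{j=1}^r\frac{E(-q^{1/2}t_j)}{(qt_j)^b_\infty}\Bigr).
\]
By the dual Cauchy identity \cite[VI (5.4)]{Mac},
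\[
\prod_{j=1}^rE(-q^{1/2}t_j)=\sum_{\kappa_1\le2m}q^{|\kappa|/2}P'_\kappa(t_1,\dots,t_r;q)\,W_{\kappa'}(z_1,z_1^{-1},\dots,z_m,z_m^{-1}).
\]
Now apply \eqref{eq:RW}.
\end{proof}

\begin{remark}
For the cusp, the sum in Theorem~\ref{thm:double}(c) is $\sum_nq^nP'_{(2^n)}$. Its coefficients of $t_1t_2$ and $t_1t_2t_3t_4$ are $q/(1-q)$ and $q^2(2+q)/(1-q)^2$. Let $\mathcal V_d$ be the variety of commuting strictly upper triangular $d\times d$ matrices $(X,Y)$ with $X^2=Y^3$. These coefficients give
\[
[\mathcal V_4]=2\LL^8+3\LL^7-5\LL^6+\LL^5,\qquad [\mathcal V_5]=10\LL^{12}-5\LL^{11}-9\LL^{10}+5\LL^9,
\]
in agreement with the table in the appendix of \cite{HJ}.
\end{remark}

\end{document}
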